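\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry,enumitem,amsmath,amsthm,amssymb}
\usepackage[square,authoryear]{natbib}

\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Shortest Bargaining Mechanisms for the Shapley Value}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to a constant factor, how many stages a mechanism needs to implement the Shapley value of an $n$-player game with short messages, when worths are bounded integers.
With polynomially many bits, $\Theta(n/\log n)$ stages are necessary and sufficient, and a mechanism with a smaller number $s$ of stages must have size $2^{\Omega(n/s)}$.
With polynomially many real numbers and piecewise-linear rules, the format of the usual bidding procedures, the answer is $\Theta(\sqrt{n/\log n})$.
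The optimal mechanisms use repeated Price-and-Choose rounds as a rejection option. The lower bounds, which hold already for convex games, come from writing subgame-perfect equilibrium as a Boolean circuit.
We also characterize the number of stages that finite mechanisms need for other linear values.
\end{abstract}

\section{Introduction}

A group that has agreed to share its surplus according to the Shapley value still needs a procedure for doing so. The members may know what every coalition is worth, but the arbitrator who enforces the division does not. Implementation theory offers two kinds of procedure. In the first, one player announces the whole game and the others may challenge her \citep{MR}. This takes three stages, but the announcement consists of $2^n-1$ numbers. In the second, players exchange a few bids and offers, and each rejection removes one player from the table \citep{PW}. Messages are now short, but bargaining may go on for $n-1$ rounds. Can a procedure have both short messages and few stages? We show that it cannot, and we determine the optimal number of stages up to a constant factor.

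An example shows where the trade-off comes from. Ada and Ben belong to a partnership of thirty people and disagree about one partner's Shapley value. After rescaling, that value is an average of about a billion terms, each proportional to the worth of one coalition. The arbitrator can have a single coalition appraised. She divides the terms into $1024$ blocks of equal size. Ada attaches a price to each block, with prices summing to zero. Ben picks a block, pays its price, and becomes entitled to the average of its terms. Ben can secure the overall average, and Ada can hold him to it. The same step is then applied inside the chosen block. After three rounds one term is left, and it is appraised. The right to play this game is therefore worth exactly the disputed amount to Ben, although nobody ever lists the terms. With eight prices per round instead of $1024$, ten rounds would be needed.

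Our first result turns this game into a mechanism, which we call Propose-Wager-and-Appraise (PW\&A). One player proposes a division, and a second accepts or rejects it. Rejection starts a wager like the one above, which is profitable exactly when the proposal differs from the Shapley value. With $r$ rounds of pricing, the mechanism has $2r+6$ stages, and its messages have length $2^{n/r}$ up to a polynomial factor. Messages of polynomial length thus suffice with $O(n/\log n)$ stages.

Our main result is that no mechanism does better. Players may move simultaneously, money may be burned, and the designer may draw proposers or break ties at random. Even so, a mechanism of polynomial size needs $\Omega(n/\log n)$ stages. The reason is that the equilibrium payoffs of an $s$-stage mechanism can be computed from the worths by a Boolean circuit of depth $O(s)$. The Shapley value reveals whether an odd or an even number of coalitions have received a bonus of one unit, and shallow circuits cannot compute this.

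Most bargaining procedures use real-valued bids, and one real number can hold arbitrarily many bits. We therefore also study mechanisms with polynomially many real numbers and piecewise-linear rules. These can be shorter, because later stages can be used to decode earlier messages. Their optimal number of stages is $\Theta(\sqrt{n/\log n})$.

After discussing related work, we present the model in Section~\ref{sec:model} and the PW\&A mechanism in Section~\ref{sec:pwa}. Section~\ref{sec:circuits} proves that its number of stages is optimal. Section~\ref{sec:other} treats real-valued messages and other values, and Section~\ref{sec:conclusion} concludes.

\subsection{Literature Review}

The paper belongs to the Nash program, surveyed by \citet{Serrano}. Non-cooperative foundations for the value of \citet{Shapley} include \citet{Gul}, \citet{Winter}, \citet{HM}, \citet{DC} and \citet{BGM}. The closest is the bidding mechanism of \citet{PW}, which has a finite horizon and yields the value in every subgame-perfect equilibrium. All these procedures have plays whose length is at least linear in $n$. We know of no earlier result showing that the length must grow with $n$.

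A second literature asks how small the messages of a mechanism can be. \citet{RR}, \citet{Saijo} and \citet{Segal} do so for Nash implementation. For subgame-perfect implementation, \citet{MR} and \citet{AS} study which rules are implementable when messages are unrestricted. We ask what it costs in stages to restrict them.

Our mechanism combines known devices. That a player who chooses against prices summing to zero obtains her average utility is the principle of the Price-and-Choose mechanism of \citet{EN}. Pairing such prices with a right of rejection is due to \citet{FKNR}. Our appraisal is the challenge game of \citet{MR}. Narrowing a dispute to one checkable step is standard in the theory of alternation and refereed games \citep{CKS,FK,CRR}, and the use of alternation to handle very long numbers in linear arithmetic goes back to \citet{FR}.

Our lower bounds rest on the theorem of \citet{Hastad} on the parity function, which sharpens \citet{Ajtai} and \citet{FSS}. The translation of alternating quantifiers into shallow circuits is from \citet{FSS}, and our elimination of blocks of real variables is in the spirit of \citet{Sontag}. \citet{DP} show that computing the Shapley value is \#P-hard, and \citet{AM} relate the number of rounds of interaction with a rational expert to counting classes. Our bounds require no complexity assumption and place no limit on anyone's computing power.

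\section{The Model}\label{sec:model}

\paragraph{Primitives.}
The players are $N=\{1,\dots,n\}$, with $n\ge3$. A game $v$ gives each coalition $S\subseteq N$ a worth $v(S)\in\{0,1,\dots,V\}$, with $v(\emptyset)=0$. The bound $V$ is public and satisfies $n^2+1\le V\le 2^n$. The game is common knowledge among the players and unknown to the designer. It is \emph{convex} if
\[
v(S\cup\{i,j\})-v(S\cup\{i\})-v(S\cup\{j\})+v(S)\ge0
\]
for all $S$ and all distinct $i,j\notin S$.

An \emph{outcome} specifies disjoint coalitions that operate, fixed shares in which each of them divides its worth among its members, and transfers $t\in\mathbb R^n$. Player $i$'s payoff is $\lambda_i v(S)+t_i$ if she holds the share $\lambda_i\in[0,1]$ of an operating coalition $S$, and $t_i$ if she belongs to none. We say that $i\in S$ \emph{runs} $S$ when $S$ is the only operating coalition and $\lambda_i=1$. Players are risk neutral.

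Logarithms are to base two, and asymptotic statements refer to $n\to\infty$.

\paragraph{Linear Values.}
A \emph{linear value} is a rule of the form
\[
\psi_j(v)=\frac1D\sum_{S\neq\emptyset}a_{j,S}\,v(S),\qquad j\in N,
\]
where $D\ge1$ and the $a_{j,S}$ are integers, $|a_{j,S}|\le D$, and $\sum_j\psi_j(v)=v(N)$ for all $v$. Its \emph{support size} is
\[
M=\max_{j\in N}\,\bigl|\{S\ne\emptyset: a_{j,S}\neq0\}\bigr|.
\]
The Shapley value has $D=n!$, with $a_{j,S}=(|S|-1)!\,(n-|S|)!$ if $j\in S$ and $a_{j,S}=-|S|!\,(n-|S|-1)!$ otherwise. Its support size is $2^n-1$.

\paragraph{Mechanisms.}
A mechanism is a multi-stage game form with observed actions that does not depend on $v$. At each non-terminal history, either the players choose messages simultaneously or a public lottery with finitely many branches is drawn. A stage in which only one player moves is a special case. Each complete play determines an outcome. The mechanism has $s$ \emph{stages} if no play, on or off the equilibrium path, is longer than $s$.

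\paragraph{Size.}
A finite mechanism has \emph{size at most $c$} if:
\begin{enumerate}[label=(\roman*)]
\item it has at most $2^c$ complete plays;
\item each lottery has at most $c$ branches;
\item for some integer $Q\le2^c$, all probabilities, shares and transfers are multiples of $1/Q$, and all transfers lie in $[-2^c,2^c]$.
\end{enumerate}
Condition (i) holds whenever each play can be recorded in $c$ bits. For $c\ge n$, condition (ii) allows the designer to draw a player at random at every stage. Section~\ref{sec:values} shows that it cannot be dropped. Condition (iii) says that the numbers in an outcome are not much longer than the messages.

\paragraph{Subgame-Perfect Implementation.}
By SPE we mean a subgame-perfect equilibrium in pure strategies. A mechanism \emph{implements} $\psi$ on a class of games if, for each $v$ in the class, an SPE exists and every SPE has expected payoff vector $\psi(v)$. Our mechanisms work on the class of all games and use no lotteries. Our lower bounds assume implementation on convex games only.

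\section{Propose, Wager and Appraise}\label{sec:pwa}

We first explain how the designer learns the worth of one coalition. We then reduce a dispute about all coalitions to that case.

\subsection{One-Coalition Case}

Fix a nonempty coalition $S$. Suppose the designer wants to make the transfers $t(v(S))$, where $t:\{0,\dots,V\}\to\mathbb R^n$ satisfies $\sum_it_i(w)=0$ and $|t_i(w)-t_i(w')|\le R$ for all $i,w,w'$. She names three distinct players: an appraiser, who belongs to $S$, a challenger, and a banker. Let $F=R+V+1$. The \emph{appraisal} of $S$ runs as follows.
\begin{enumerate}
\item The appraiser reports $w\in\{0,\dots,V\}$. The transfers $t(w)$ are made whatever happens next.
\item The challenger either passes, which ends the game with no coalition operating, or challenges by naming a price $\rho\in\{w-\frac12,w+\frac12\}$.
\item After a challenge, the appraiser pays $F$ to the banker. She then either buys, in which case she runs $S$ and pays $\rho$ to the banker, or declines, in which case no coalition operates.
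\end{enumerate}
A challenge is \emph{upheld} if the appraiser buys at $w+\frac12$ or declines at $w-\frac12$. The banker pays the challenger one unit for an upheld challenge and collects one unit from her for any other challenge.

\begin{prop}\label{prop:appraisal}
Every subgame of the appraisal has a unique SPE payoff vector. For the appraisal as a whole, this vector is $t(v(S))$.
\end{prop}

\begin{proof}
Since $v(S)$ is an integer and $\rho$ is not, the appraiser is never indifferent at the last stage, and she buys exactly when $v(S)>\rho$. The high challenge is thus upheld exactly when $v(S)>w$, and the low one exactly when $v(S)<w$. The challenger's unique best reply is to pass if $w=v(S)$, and otherwise to make the challenge that will be upheld.

Let $i$ be the appraiser. A true report gives her $t_i(v(S))$. A false report gives her at most $t_i(v(S))+R-F+V<t_i(v(S))$. She therefore reports the truth, and the challenger passes.
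\end{proof}

\subsection{Many-Coalition Case}

\begin{definition}[Wager]
A wager is a finite-horizon game form of perfect information between players 1 and 2. Each complete play carries one of finitely many labels $(S,g)$, where $S$ is a nonempty coalition and $g:\{0,\dots,V\}\to\mathbb R$. Its \emph{value} at $v$ is the value to player 2 of the zero-sum game in which player 1 pays her $g(v(S))$.
\end{definition}

Since only finitely many payments are possible, backward induction defines the value even if message sets are infinite.

Let $\psi$ be a linear value, and let $X\subset\mathbb R^n$ be a finite set containing $\psi(v)$ for every $v$. Suppose a wager $\Gamma_x$ is given for each $x\in X$. Let $G$ bound $|g|$ over all labels of these wagers, and let $K=G+1+\max_{x\in X}|x_1|$. The PW\&A mechanism is the following.
\begin{enumerate}
\item Player 1 proposes $x\in X$.
\item Player 2 accepts or rejects. If she accepts, player 1 runs $N$ and pays $x_j$ to each $j\neq1$.
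\item If she rejects, $\Gamma_x$ is played and produces a label $(S,g)$.
\item The coalition $S$ is then appraised, with $R=2G$ and
\[
t(w)=\bigl(-K-g(w),\ x_2+g(w),\ K-x_2,\ 0,\dots,0\bigr).
\]
\end{enumerate}
The mechanism has five more stages than the longest wager. Its transfers sum to zero on every play.

\begin{prop}\label{prop:pwa}
Suppose that, for every $v$, the value of $\Gamma_x$ is negative if $x=\psi(v)$ and positive otherwise. Then:
\begin{enumerate}[label=\roman*)]
\item every subgame of PW\&A has a unique SPE payoff vector;
\item PW\&A implements $\psi$ on the class of all games.
\end{enumerate}
\end{prop}

\begin{proof}
The horizon is finite, one player moves at a time, and there are finitely many outcomes. Backward induction therefore yields an SPE. Write $\gamma_x$ for the value of $\Gamma_x$ at $v$.

\textbf{Claim 1:} After a rejection of $x$, SPE payoffs are $(-K-\gamma_x,\,x_2+\gamma_x,\,K-x_2,\,0,\dots,0)$.

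By Proposition~\ref{prop:appraisal}, reaching the label $(S,g)$ yields the payoffs $t(v(S))$. Up to constants, players 1 and 2 thus play the zero-sum game that defines $\gamma_x$, while the other players' payoffs do not depend on the label. Backward induction gives a unique payoff vector at every history of the wager, and the stated one at its start.

\textbf{Claim 2:} Player 2 accepts if and only if $x=\psi(v)$.

Acceptance gives her $x_2$ and rejection gives her $x_2+\gamma_x$. By hypothesis, she strictly prefers acceptance when $x=\psi(v)$ and strictly prefers rejection otherwise.

\textbf{Claim 3:} Player 1 proposes $\psi(v)$.

This proposal gives her $v(N)-\sum_{j\ne1}\psi_j(v)=\psi_1(v)$. Any other proposal is rejected and gives her at most $-K+G<\psi_1(v)$.

The three claims prove both parts.
\end{proof}

It remains to construct the wagers. Let $X$ consist of the vectors whose coordinates are multiples of $1/D$ in $[-MV,MV]$. Choose positive integers $B$ and $r$ with $B^r\ge M$, and set $L=B^rDV$. For each player $j$, assign the pairs $(S,a_{j,S})$ with $a_{j,S}\neq0$ to distinct \emph{addresses} in $\{1,\dots,B\}^r$. Assign the pair $(N,0)$ to every remaining address.

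\begin{definition}[Pricing wager]\label{def:pricing}
Given $x\in X$, player 2 first names a player $j$ and a sign $\sigma\in\{-1,1\}$. In each round $q=1,\dots,r$:
\begin{enumerate}[label=\roman*)]
\item player 1 posts integer prices $p^q_1,\dots,p^q_B\in[-2L,2L]$ that sum to zero;
\item player 2 chooses $k_q\in\{1,\dots,B\}$.
\end{enumerate}
If $(S,a)$ is the pair that $j$'s list places at the address $(k_1,\dots,k_r)$, the label is $(S,g)$ with
\[
g(w)=\sigma\,(B^r a w-Dx_j)-\sum_{q=1}^r p^q_{k_q}-\tfrac12 .
\]
\end{definition}

\begin{thm}\label{thm:upper}
Let $\psi$ be a linear value with support size $M$, and let $1\le r\le n$. With pricing wagers and $B=\lceil M^{1/r}\rceil$:
\begin{enumerate}[label=\roman*)]
\item PW\&A implements $\psi$ on the class of all games;
\item it has $2r+6$ stages and size $O\bigl(n\,(n+\log D)\,M^{1/r}\bigr)$.
\end{enumerate}
\end{thm}

\begin{proof}
\textbf{Step 1: A round of pricing takes an average.} Fix $v$, $j$ and $\sigma$. For a partial address $\alpha$ of length $q$, let
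\[
f(\alpha)=\sigma B^q\sum a\,v(S),
\]
where the sum runs over the addresses extending $\alpha$ and $(S,a)$ is the pair at each address. Then $f(\alpha)$ is an integer and $|f(\alpha)|\le L$. For $q<r$, it is the average of $f(\alpha1),\dots,f(\alpha B)$. For any prices summing to zero, it follows that
\[
\max_k\ \bigl(f(\alpha k)-p_k\bigr)\ \ge\ f(\alpha).
\]
Equality holds for the prices $p_k=f(\alpha k)-f(\alpha)$, which player 1 is allowed to post.

\textbf{Step 2: The value of the wager.} By Step 1 and backward induction, the continuation value at $\alpha$ is $f(\alpha)-\sigma Dx_j-\frac12$ minus the prices of the choices already made. At the empty address, $f$ equals $\sigma D\psi_j(v)$. Since player 2 picks $j$ and $\sigma$, the value of the wager is
\[
D\max_j|\psi_j(v)-x_j|-\tfrac12 .
\]
This is $-\frac12$ if $x=\psi(v)$ and at least $\frac12$ otherwise. Proposition~\ref{prop:pwa} gives part i).

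\textbf{Step 3: Stages and size.} The wager has $2r+1$ stages, so the mechanism has $2r+6$. Put $\beta=n+\log D$. Since $B^r\le2^rM\le4^n$ and $V\le 2^n$, we have $\log L=O(\beta)$. The proposal takes $O(n\beta)$ bits, each round takes $O(B\beta)$ bits, and the remaining moves take $O(n)$ bits. All transfers are multiples of $1/(2D)$ and have absolute value $2^{O(\beta)}$. The size is therefore $O(n\beta+rB\beta)=O(n\beta M^{1/r})$.
\end{proof}

Steps 1 and 2 apply to any $B$ and $r$ with $B^r\ge M$. They also remain valid if player 1 is given a larger finite set of price vectors summing to zero. We use both facts in Section~\ref{sec:real}.

\section{Relationship with Boolean Circuits}\label{sec:circuits}

A \emph{circuit} on bits $z_1,\dots,z_m$ is an acyclic network of AND and OR gates, each with any number of inputs. It is fed by the bits, their negations, and constants. Its \emph{depth} is the largest number of gates on a path to the output. It \emph{computes parity} if its output is 1 exactly when $\sum_i z_i$ is odd. We use the following result.

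\begin{prop}[\citet{Hastad}]\label{prop:hastad}
There is an absolute constant $\kappa>0$ with the following property. If a circuit of depth at most $\delta\ge2$ with at most $2^\ell$ gates, $\ell\ge1$, computes the parity of $m$ bits, then $\ell\ge\kappa\,m^{1/(\delta-1)}$.
\end{prop}

\subsection{Values and Parity}

A linear value with a large support encodes the parity of many bits.

\begin{prop}\label{prop:parity}
Let $\psi$ be a linear value. There are a player $j$, a family $\mathcal F$ of $m\ge M/(1+\log D)$ nonempty coalitions, and a set $O$ of at most $2MD+1$ real numbers with the following property. For $z\in\{0,1\}^{\mathcal F}$, define
\[
v_z(S)=\begin{cases}|S|^2+z_S&\text{if }S\in\mathcal F,\\ |S|^2&\text{otherwise.}\end{cases}
\]
Then $v_z$ is convex, and $\psi_j(v_z)\in O$ if and only if $\sum_Sz_S$ is odd.
\end{prop}

\begin{proof}
In the inequality defining convexity, the terms $|S|^2$ contribute $2$ and the bits contribute at least $-2$. So $v_z$ is convex for any $\mathcal F$. Its worths are at most $n^2+1\le V$.

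Choose a player $j$ with $M$ nonzero coefficients. Each of them equals $2^e$ times an odd integer, for some $0\le e\le\log D$. Fix the most frequent exponent $e$, and let $\mathcal F$ be the family of coalitions having it. Then
\[
\frac{D}{2^e}\bigl(\psi_j(v_z)-\psi_j(v_0)\bigr)=\sum_{S\in\mathcal F}\frac{a_{j,S}}{2^e}\,z_S
\]
is an integer in $[-MD,MD]$ with the same parity as $\sum_Sz_S$. Take $O=\{\psi_j(v_z):\sum_Sz_S\text{ odd}\}$.
\end{proof}

For the Shapley value, $1+\log n!\le n^2/2$ and $M\ge2^{n-1}$, so that $m\ge2^n/n^2$.

\subsection{Mechanisms and Circuits}

Fix a mechanism and a game. Let $E(h)$ be the set of SPE payoff vectors of the subgame at history $h$. At a terminal history, it contains only the payoff vector of the outcome. The following standard recursion does not require finite message sets.

\begin{prop}\label{prop:recursion}
Suppose the whole game has an SPE.
\begin{enumerate}[label=\roman*)]
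\item If a lottery with probabilities $(\mu_k)$ is drawn at $h$, then $\pi\in E(h)$ if and only if $\pi=\sum_k\mu_k\pi^k$ for some vectors $\pi^k\in E(hk)$.
\item If the players move at $h$, then $\pi\in E(h)$ if and only if there is a message profile $a$ such that $\pi\in E(ha)$ and, for every player $i$ and every message $b_i$, some $\pi'\in E(h(b_i,a_{-i}))$ satisfies $\pi'_i\le\pi_i$.
\end{enumerate}
\end{prop}

\begin{proof}
Necessity follows by restricting an SPE at $h$ to the subgames that follow $h$.

For sufficiency in i), combine equilibria with payoffs $\pi^k$. In ii), prescribe $a$ at $h$ and an SPE with payoff $\pi$ after $ha$. After each unilateral deviation $b_i\ne a_i$, prescribe an SPE with the corresponding payoff $\pi'$. Distinct deviations lead to distinct histories, so these prescriptions are compatible. After any other profile, prescribe the restriction of an SPE of the whole game. A player who deviates at $h$ then obtains at most $\pi'_i\le\pi_i$, however she continues.
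\end{proof}

\begin{thm}\label{thm:lower}
There is an absolute constant $\gamma>0$ such that the following holds. If a mechanism with $s\ge1$ stages and size at most $c$, where $c\ge n$, implements a linear value on convex games, then
\[
s\,c^3\ \ge\ \gamma\left(\frac{M}{1+\log D}\right)^{1/(3s+1)}.
\]
\end{thm}

\begin{proof}
Take $j$, $\mathcal F$, $O$ and the games $v_z$ from Proposition~\ref{prop:parity}. Write $E_z(h)$ for the set $E(h)$ under $v_z$. Each $v_z$ is convex, so an SPE exists and Proposition~\ref{prop:recursion} applies.

\textbf{Step 1: There are few possible payoff vectors.} Terminal payoffs under $v_z$ are multiples of $1/Q$. Their absolute value is at most $2^c+n^2+1\le2^{c+2}$. A play contains at most $s$ lotteries. Hence every $E_z(h)$ lies in the set $\Pi$ of vectors whose coordinates are multiples of $Q^{-(s+1)}$ in $[-2^{c+2},2^{c+2}]$. This set does not depend on $z$, and $\log|\Pi|=O(nsc)$.

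\textbf{Step 2: A circuit for equilibrium payoffs.} For each history $h$ and each $\pi\in\Pi$, we construct a gate $e(h,\pi)$ whose output is 1 exactly when $\pi\in E_z(h)$.

If $h$ is terminal, each player's payoff depends on at most one worth, and so on at most one bit. The condition that it equals $\pi_i$ is a bit, a negated bit, or a constant. Let $e(h,\pi)$ be the AND of these $n$ conditions.

If a lottery is drawn at $h$, let
\[
e(h,\pi)=\bigvee_{(\pi^k):\ \sum_k\mu_k\pi^k=\pi}\ \bigwedge_k e(hk,\pi^k),
\]
where each $\pi^k$ ranges over $\Pi$. If the players move at $h$, let
\[
e(h,\pi)=\bigvee_a\Bigl[e(ha,\pi)\wedge\bigwedge_{i,\,b_i}\ \bigvee_{\pi'\in\Pi:\ \pi'_i\le\pi_i}e\bigl(h(b_i,a_{-i}),\pi'\bigr)\Bigr].
\]
These gates are correct by Proposition~\ref{prop:recursion} and induction from the terminal histories. Each stage adds at most three to the depth.

\textbf{Step 3: The circuit computes parity.} Let $h_0$ be the initial history, and let the output be the OR of the gates $e(h_0,\pi)$ with $\pi_j\in O$. Implementation means that $E_z(h_0)=\{\psi(v_z)\}$. By Proposition~\ref{prop:parity}, the output is the parity of $z$.

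\textbf{Step 4: Counting gates.} The depth is at most $3s+2$. There are at most $(s+1)2^c$ histories, and at most $2^c$ message profiles at each. For each pair $(h,\pi)$, the construction uses at most $1+|\Pi|^c$ gates at a lottery and $O(n4^c)$ gates otherwise. The logarithm of the total number of gates is thus $O(nsc^2)=O(sc^3)$. Proposition~\ref{prop:hastad} gives the result.
\end{proof}

Theorems~\ref{thm:upper} and~\ref{thm:lower} together determine the trade-off for the Shapley value.

\begin{cor}\label{cor:shapley}
Consider the implementation of the Shapley value, either on convex games or on all games.
\begin{enumerate}[label=\roman*)]
\item Some mechanism of polynomial size has $O(n/\log n)$ stages, and every mechanism of polynomial size has $\Omega(n/\log n)$ stages.
\item There is $\varepsilon>0$ such that, for $8\le s\le\varepsilon n/\log n$, the least size of an $s$-stage mechanism is $2^{\Theta(n/s)}$.
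\end{enumerate}
\end{cor}

\begin{proof}
Theorem~\ref{thm:upper} gives size $O(n^3\,2^{n/r})$ with $2r+6$ stages. Taking $r=\lceil n/\log n\rceil$ proves the upper bound in i). Taking $r=\lfloor(s-6)/2\rfloor\ge s/9$ proves the upper bound in ii), because $n^3=2^{O(n/s)}$ in that range.

For the lower bounds we may assume $s\le n$. If the size is $c$, Theorem~\ref{thm:lower} gives
\[
3\log\max\{c,n\}\ \ge\ \frac{n-2\log n}{3s+1}-\log n-O(1).
\]
For polynomial $c$, this forces $s=\Omega(n/\log n)$. For $s\le\varepsilon n/\log n$ with $\varepsilon$ small, the right-hand side exceeds $3\log n$ and is $\Omega(n/s)$. Hence $\log c=\Omega(n/s)$.
\end{proof}

\section{Other Mechanisms and Values}\label{sec:other}

We now allow real-valued messages, and then compare the Shapley value with other linear values.

\subsection{Real-Valued Messages}\label{sec:real}

Without a restriction on the rules, a single real number could announce the whole game. Bargaining procedures do not read messages in this way: they compare sums of bids and make payments that are linear in them. The next definition captures this format. A \emph{cell} of a list of affine functions is a nonempty set obtained by prescribing the sign, positive, zero or negative, of each function.

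\begin{definition}[Piecewise-linear mechanism]
A mechanism is piecewise linear of \emph{complexity} $d\ge n$ if it has the following form.
\begin{enumerate}[label=\roman*)]
\item Each stage is designated in advance as a message stage or a lottery. At a message stage, each player submits a real vector of fixed dimension, with at most $d$ coordinates in total. A lottery draws a number in $\{1,\dots,d\}$.
\item There is a list $\mathcal L$ of at most $2^d$ affine functions of the complete play. On each cell of $\mathcal L$, the operating coalitions and shares are constant and the transfers are affine.
\item The probabilities of a lottery depend only on the signs of those functions in $\mathcal L$ that involve earlier stages alone.
\end{enumerate}
\end{definition}

A finite choice, such as accepting or rejecting, is read from the interval in which a number falls. Early termination is modeled by ignoring later messages. In this way the mechanism of \citet{PW}, including its random tie-breaking, is piecewise linear of polynomial complexity. The coefficients of the affine functions may be arbitrary real numbers.

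\begin{thm}\label{thm:real}
Consider piecewise-linear mechanisms.
\begin{enumerate}[label=\roman*)]
\item Some mechanism of polynomial complexity implements the Shapley value on all games in $O(\sqrt{n/\log n})$ stages.
\item If a mechanism of complexity $d$ with $s$ stages implements the Shapley value on convex games, then $s^2\log d=\Omega(n)$. In particular, polynomial complexity requires $\Omega(\sqrt{n/\log n})$ stages.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of part i)]
Player 1 will encode a long price vector in one real number. Player 2 reads off the price she needs, and a side game settles any disagreement about her reading.

\textbf{Step 1: Checking one digit.} Let $T(y)=2y$ for $y<\frac12$ and $T(y)=2y-1$ otherwise. For $u\ge0$, define digit $u$ of a real number $y$ to be 1 if $T^u(y)\ge\frac12$, and 0 otherwise. Every finite string of bits is an initial string of digits of some $y$, namely the dyadic number with that binary expansion.

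Suppose player 2 has asserted the value of digit $u$ of $y$, where $u\le n^q$. In the \emph{digit game}, she states a number $y'$ and claims that $T^u(y)=y'$. She loses at once if $y'$ lies on the wrong side of $\frac12$ for her assertion. The following exchange is then repeated $q$ times. The current exponent is split by a fixed rule as $u=u_1+\dots+u_n$, with $0\le u_k\le\lceil u/n\rceil$. Player 2 states $y_1,\dots,y_{n-1}$, and we set $y_0=y$ and $y_n=y'$. Player 1 picks $k$, and the current claim becomes $T^{u_k}(y_{k-1})=y_k$. At the end the exponent is 0 or 1, and player 2 wins if the remaining claim is true.

If her assertion is true, player 2 wins by stating true iterates. If it is false, she either loses at once or starts from a false claim. A false claim always splits into claims of which at least one is false, so player 1 wins. The digit game has $2q+1$ stages.

\textbf{Step 2: Encoding prices.} Let $r=\lceil\sqrt{n/\log n}\,\rceil$ and $B=n^r$. Then $2^n\le B^r\le2^{O(n)}$. Describe a price vector by its partial sums $P_1,\dots,P_{B-1}$, so that $p_k=P_k-P_{k-1}$ with $P_0=P_B=0$. Any such list gives prices summing to zero.

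For the vectors allowed in Definition~\ref{def:pricing}, $|P_k|\le2LB=2^{O(n\log n)}$. For large $n$, each $P_k$ therefore fits in a signed integer of $n^2$ bits. We interpret the first $(B-1)n^2\le n^{r+2}$ digits of a real number as a list of $B-1$ such integers.

Replace each round of the pricing wager by three stages. First, player 1 sends a real number. Second, player 2 chooses $k$ and states $P_{k-1}$ and $P_k$, subject to $P_0=P_B=0$. She thereby asserts at most $2n^2$ digits. Third, player 1 either lets the statement stand or contests one of these digits. If it stands, the wager continues with the stated price. If it is contested, the digit game is played with $q=r+2$ and the wager ends. The label is then $(N,g)$, where $g$ is constant, equal to $W$ if player 2 wins and $-W$ if she loses. Here $W$ bounds the absolute value of all payments on uncontested plays.

All continuation values lie in $[-W,W]$. A true statement cannot be profitably contested, and a false one has value $-W$. Backward induction shows that the wager has the same value as if the encoded prices were posted openly. By the remark after Theorem~\ref{thm:upper}, Proposition~\ref{prop:pwa} applies. The wager has at most $1+3r+(2r+5)$ stages, so PW\&A has at most $5r+11$.

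\textbf{Step 3: The mechanism is piecewise linear.} Let each player submit $n$ real numbers at every stage. Finite choices are read from intervals, and numbers that are not needed are ignored. An SPE of the original mechanism gives an SPE of this one. Each original subgame has a unique SPE payoff vector, by Proposition~\ref{prop:pwa}. Induction with Proposition~\ref{prop:recursion} shows that each corresponding subgame has the same unique vector.

Every finite choice has $2^{n^{O(1)}}$ options. The outcome is determined by the position of each coordinate relative to that many thresholds, together with the signs of $y-\frac12$, $y'-y$, $y'-2y$ and $y'-2y+1$ for all pairs of coordinates $y,y'$. The complexity is therefore polynomial.
\end{proof}

\begin{proof}[Proof of part ii)]
Take the games $v_z$ of Proposition~\ref{prop:parity}, with $m\ge2^n/n^2$. Say that a family $(Y_z)$ of subsets of $\mathbb R^k$ has an \emph{$(H,\delta)$-description} if there is a list of at most $H$ affine functions, independent of $z$, such that:
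\begin{itemize}
\item each $Y_z$ is a union of cells of the list;
\item for each cell, a circuit of depth at most $\delta$ decides from $z$ whether the cell lies in $Y_z$.
\end{itemize}
We use the standard bound that $H$ affine functions on $\mathbb R^k$ have at most $\sum_{i\le k}2^i\binom Hi\le(2H+1)^k$ cells.

\textbf{Step 1: Operations on descriptions.} Taking complements preserves $(H,\delta)$, by De Morgan's laws. So does taking preimages under a fixed affine map. The intersection of at most $d+1$ families with $(H,\delta)$-descriptions has a $((d+1)H,\delta+1)$-description, obtained by joining the lists.

We claim that projecting out $e$ coordinates yields an $(H^{e+1},\delta+1)$-description. Write the listed functions as $g_i(x)+a_i\cdot y$, where $y\in\mathbb R^e$ is to be eliminated. For each minimal linearly dependent subfamily of the vectors $a_i$, fix a nonzero relation $\sum_i\lambda_ia_i=0$ supported on it, and put $\sum_i\lambda_ig_i$ in a new list. These subfamilies have at most $e+1$ members, so the new list has at most $H^{e+1}$ functions.

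Fix a sign pattern $(\epsilon_i)$, with entries in $\{-1,0,1\}$. By Motzkin's transposition theorem \citep[Section 7.8]{Schrijver}, no $y$ realizes this pattern at $x$ if and only if there is a vector $\lambda$ with $\sum_i\lambda_ia_i=0$ and $\lambda_i\epsilon_i\ge0$ for all $i$ such that either
\[
\sum_i\lambda_ig_i(x)<0,\qquad\text{or}\qquad \sum_i\lambda_ig_i(x)=0\ \text{ and }\ \lambda_i\epsilon_i>0\text{ for some }i.
\]
Every linear relation is a sum of relations of minimal support whose nonzero entries agree with it in sign. If $\lambda$ satisfies the conditions above, so does one of its summands. Hence the set of patterns realized at $x$ depends only on the cell of the new list that contains $x$. Membership of a new cell in the projection is thus an OR over a fixed set of old cells, which proves the claim.

\textbf{Step 2: Terminal histories.} Regard histories as real vectors. On cells that contain no actual history, define outcomes and probabilities arbitrarily. Consider the set of pairs $(h,\pi)$ such that $\pi$ is the payoff vector of the complete play $h$ under $v_z$. On a cell of $\mathcal L$, player $i$'s payoff is one of at most two affine functions of $h$, selected by one bit. Add to $\mathcal L$ the differences between $\pi_i$ and these functions, for all players and cells. Membership of a resulting cell is an AND of $n$ conditions, each on at most one bit. This gives an $(H_0,1)$-description with $\log H_0=O(sd^2)$.

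Three further sets do not depend on $z$: those defined by $\pi'_i\le\pi_i$, by $\pi=\sum_k\mu_k(h)\pi^k$, and by $\pi_j\in O$. The probabilities $\mu_k(h)$ are constant on cells, and $\log|O|=O(n\log n)$. Enlarging $H_0$ if necessary, we may assume that $H_0\ge d+1$ and that these sets have $(H_0,0)$-descriptions, still with $\log H_0=O(sd^2)$.

\textbf{Step 3: Earlier histories.} Apply the formulas of Proposition~\ref{prop:recursion} stage by stage. At actual histories, they define the pairs $(h,\pi)$ with $\pi\in E_z(h)$.

Apart from complements and affine preimages, a message stage requires five operations. We intersect with $\pi'_i\le\pi_i$, eliminate $\pi'$, and eliminate $b_i$ between two complementations. We then intersect the $n$ resulting conditions with $\pi\in E_z(ha)$, and eliminate $a$. A lottery requires one intersection and the elimination of $(\pi^1,\dots,\pi^d)$. At the initial history, we finally intersect with $\pi_j\in O$ and eliminate $\pi$. As in Theorem~\ref{thm:lower}, the resulting circuit computes the parity of $z$.

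\textbf{Step 4: Counting gates.} We have used at most $5s+2$ successive operations, so the depth is at most $5s+3$. Each projection eliminates at most $d^2$ coordinates, so each operation raises $H$ to at most $H^{d^2+1}$. All lists therefore have length at most some $H$ with $\log H=d^{O(s)}$. All spaces have dimension at most $(s+3)d^2$. Every gate then has at most $(2H+1)^{(s+3)d^2}$ inputs, and the logarithm of the number of gates is $d^{O(s)}$. By Proposition~\ref{prop:hastad},
\[
d^{O(s)}\ \ge\ \kappa\,(2^n/n^2)^{1/(5s+2)}.
\]
Taking logarithms gives $s^2\log d=\Omega(n)$.
\end{proof}

\subsection{Other Linear Values}\label{sec:values}

For finite mechanisms, the support size alone determines the order of the number of stages.

\begin{cor}\label{cor:linear}
Consider a linear value with support size $M$ and with $\log D$ polynomial in $n$. Some mechanism of polynomial size implements it in $O(1+\log M/\log n)$ stages. Every mechanism of polynomial size that implements it on convex games has $\Omega(1+\log M/\log n)$ stages.
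\end{cor}

\begin{proof}
For the upper bound, apply Theorem~\ref{thm:upper} with $r=\max\{1,\lceil\log M/\log n\rceil\}$. For the lower bound, we count every mechanism as having at least one stage, and we may assume $s\le n$. Theorem~\ref{thm:lower} then gives $\log M=O(s\log n)$.
\end{proof}

The Center of the Imputation Set and the Egalitarian Non-Separable Contribution value \citep{DF} each depend on $n+1$ worths. By Theorem~\ref{thm:upper} with $r=1$, both can be implemented in eight stages with polynomial size. In contrast, mixing either of them with the Shapley value, with any fixed positive rational weight on the latter, gives $M\ge2^n-n-2$. Such a compromise needs $\Theta(n/\log n)$ stages.

The vector of marginal contributions along a fixed order of the players is a linear value with $M\le2$, so it too takes eight stages. Drawing the order uniformly at a preliminary stage yields the Shapley value in expectation, with nine stages and short messages. That lottery has $n!$ branches, which is why our definitions limit the number of branches. A large lottery performs the averaging for the players, but their realized payoffs then depend on the draw.

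\section{Conclusion}\label{sec:conclusion}

Known bargaining procedures for the Shapley value either use very long messages or become longer as the group grows. We have shown that this is unavoidable. With polynomial resources, the optimal number of stages is $\Theta(n/\log n)$ for finite mechanisms and $\Theta(\sqrt{n/\log n})$ for piecewise-linear ones. For finite mechanisms the same analysis ranks other linear values by the number of coalitions they take into account.

Three questions are left open. First, the lower bounds concern pure strategies. Mixed strategies allow the players to generate large lotteries themselves, and our circuits do not capture the resulting expectations. Second, our mechanisms use a known bound on the worths and a smallest unit in which they are measured. The lower bounds apply unchanged to larger domains, but we have not matched them for arbitrary real worths. Third, the shortest real-valued mechanism depends on very precise messages. It would be useful to know how many stages are needed when bids are observed with small errors.

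\begin{thebibliography}{99}

\bibitem[Abreu and Sen(1990)]{AS} D. Abreu and A. Sen. Subgame perfect implementation: A necessary and almost sufficient condition. \emph{Journal of Economic Theory}, 50, 1990.

\bibitem[Ajtai(1983)]{Ajtai} M. Ajtai. $\Sigma^1_1$-formulae on finite structures. \emph{Annals of Pure and Applied Logic}, 24, 1983.

\bibitem[Azar and Micali(2012)]{AM} P. D. Azar and S. Micali. Rational proofs. In \emph{Proceedings of STOC}, 2012.

\bibitem[Br\"ugemann et~al.(2019)]{BGM} B. Br\"ugemann, P. Gautier, and G. Menzio. Intra firm bargaining and Shapley values. \emph{Review of Economic Studies}, 86, 2019.

\bibitem[Canetti et~al.(2013)]{CRR} R. Canetti, B. Riva, and G. N. Rothblum. Refereed delegation of computation. \emph{Information and Computation}, 226, 2013.

\bibitem[Chandra et~al.(1981)]{CKS} A. K. Chandra, D. C. Kozen, and L. J. Stockmeyer. Alternation. \emph{Journal of the ACM}, 28, 1981.

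\bibitem[Dasgupta and Chiu(1998)]{DC} A. Dasgupta and Y. S. Chiu. On implementation via demand commitment games. \emph{International Journal of Game Theory}, 27, 1998.

\bibitem[Deng and Papadimitriou(1994)]{DP} X. Deng and C. H. Papadimitriou. On the complexity of cooperative solution concepts. \emph{Mathematics of Operations Research}, 19, 1994.

\bibitem[Driessen and Funaki(1991)]{DF} T. S. H. Driessen and Y. Funaki. Coincidence of and collinearity between game theoretic solutions. \emph{OR Spektrum}, 13, 1991.

\bibitem[Echenique and N\'u\~nez(2025)]{EN} F. Echenique and M. N\'u\~nez. Price and choose. \emph{American Economic Journal: Microeconomics}, 17, 2025.

\bibitem[Feige and Kilian(1997)]{FK} U. Feige and J. Kilian. Making games short. In \emph{Proceedings of STOC}, 1997.

\bibitem[Fischer and Rabin(1974)]{FR} M. J. Fischer and M. O. Rabin. Super-exponential complexity of Presburger arithmetic. In \emph{Complexity of Computation}, SIAM--AMS Proceedings 7, 1974.

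\bibitem[Funaki et~al.(2026)]{FKNR} Y. Funaki, Y. Koriyama, M. N\'u\~nez, and G. Rostagno. Sequential pricing mechanisms for surplus division. arXiv preprint, 2026.

\bibitem[Furst et~al.(1984)]{FSS} M. Furst, J. B. Saxe, and M. Sipser. Parity, circuits, and the polynomial-time hierarchy. \emph{Mathematical Systems Theory}, 17, 1984.

\bibitem[Gul(1989)]{Gul} F. Gul. Bargaining foundations of Shapley value. \emph{Econometrica}, 57, 1989.

\bibitem[Hart and Mas-Colell(1996)]{HM} S. Hart and A. Mas-Colell. Bargaining and value. \emph{Econometrica}, 64, 1996.

\bibitem[H{\aa}stad(1986)]{Hastad} J. H{\aa}stad. Almost optimal lower bounds for small depth circuits. In \emph{Proceedings of STOC}, 1986.

\bibitem[Moore and Repullo(1988)]{MR} J. Moore and R. Repullo. Subgame perfect implementation. \emph{Econometrica}, 56, 1988.

\bibitem[P\'erez-Castrillo and Wettstein(2001)]{PW} D. P\'erez-Castrillo and D. Wettstein. Bidding for the surplus: A non-cooperative approach to the Shapley value. \emph{Journal of Economic Theory}, 100, 2001.

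\bibitem[Reichelstein and Reiter(1988)]{RR} S. Reichelstein and S. Reiter. Game forms with minimal message spaces. \emph{Econometrica}, 56, 1988.

\bibitem[Saijo(1988)]{Saijo} T. Saijo. Strategy space reduction in Maskin's theorem: Sufficient conditions for Nash implementation. \emph{Econometrica}, 56, 1988.

\bibitem[Schrijver(1986)]{Schrijver} A. Schrijver. \emph{Theory of Linear and Integer Programming}. Wiley, 1986.

\bibitem[Segal(2010)]{Segal} I. Segal. Nash implementation with little communication. \emph{Theoretical Economics}, 5, 2010.

\bibitem[Serrano(2021)]{Serrano} R. Serrano. Sixty-seven years of the Nash program: Time for retirement? \emph{SERIEs}, 12, 2021.

\bibitem[Shapley(1953)]{Shapley} L. S. Shapley. A value for $n$-person games. In \emph{Contributions to the Theory of Games II}. Princeton University Press, 1953.

\bibitem[Sontag(1985)]{Sontag} E. D. Sontag. Real addition and the polynomial hierarchy. \emph{Information Processing Letters}, 20, 1985.

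\bibitem[Winter(1994)]{Winter} E. Winter. The demand commitment bargaining and snowballing cooperation. \emph{Economic Theory}, 4, 1994.

\end{thebibliography}
\end{document}
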